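\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\hm}{\widehat{\mathbf{m}}}
\newcommand{\can}{\mathbf{L}}

\begin{document}

\title[Acyclic triangular bases and quantum dilogarithms]{Comparing acyclic triangular bases by quantum dilogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qin's theorem that his triangular basis of an acyclic quantum cluster algebra is the triangular basis of Berenstein and Zelevinsky. Both bases consist of the bar-invariant elements which, multiplied by a fixed product of quantum dilogarithms, become a single Laurent monomial modulo $q^{-1/2}$.

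The proof is an elementary calculation in one quantum torus. It includes the existence of Qin's basis, and it applies to all acyclic skew-symmetrizable seeds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster algebras and their bases}

Cluster algebras \cite{FZ02} and their quantizations \cite{BZ05} grew out of the study of dual canonical bases. One would therefore like to construct a basis of canonical type directly from a seed. This paper concerns two such constructions, both called triangular bases.

\subsection{The basis of Berenstein and Zelevinsky}

For an acyclic seed $t$, certain ordered products of the variables of $t$ and of their one-step mutations form a basis of the quantum cluster algebra. These are the standard monomials. Berenstein and Zelevinsky \cite{BZ14} used Lusztig's lemma to correct them to a bar-invariant basis $C^t$. They also proved that every acyclic seed gives the same basis, so that one may write $C=C^t$.

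\subsection{The basis of Qin}

Qin \cite{Qin17} defined a triangular basis $\can^t$ by a list of properties. It must contain the cluster monomials of $t$ and of an ``injective'' seed, and multiplication by the variables of $t$ must be unitriangular on it. The existence of such a basis is not clear from the definition.

In \cite[Theorem 1.4.1]{Qin16}, Qin proved that $\can^t=C$ when $t$ is acyclic and skew-symmetric. His proof starts from the fact that $\can^t$ exists and contains the quantum cluster monomials. This fact comes from quantum unipotent subgroups \cite{GLS13}, graded quiver varieties \cite{KQ14} and a technique for changing coefficients \cite{Qin14}. He then compares the triangular bases of adjacent acyclic seeds and argues by induction on the rank, freezing a vertex at each step. The skew-symmetrizable case was conjectured in \cite{Qin16}, proved there for bipartite seeds, and settled in \cite[Corollary 9.5.3]{Qin20} by means of dual canonical bases.

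Recently, Fei and Liu \cite{FL26} constructed Qin's basis of the quantum upper cluster algebra for every seed with a reddening sequence. They use a lattice defined by limits of products of cluster monomials, together with sign coherence and the tropical transformation of degrees.

\subsection{Results}

We prove the comparison theorem directly, with arbitrary coefficients and quantization.

\begin{Thm}[Main result]\label{thm:main}
Let $\cA$ be a quantum cluster algebra, and let $t$ be a seed of $\cA$ whose exchange matrix is acyclic and skew-symmetrizable. Then the triangular basis $\can^t$ exists, is unique, and equals the Berenstein--Zelevinsky basis $C=C^t$.
\end{Thm}

The proof uses one auxiliary object, an ordered product $\Psi=\Psi_1\cdots\Psi_n$ of quantum dilogarithms. We show that in either basis the element $Z$ of degree $g$ satisfies
\begin{equation}\label{eq:intro}
Z\,\Psi\equiv X^g \pmod{q^{-1/2}},
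\end{equation}
and that only one bar-invariant element of $\cA$ does so. For $C^t$, the congruence reduces to a calculation in rank one. Qin's triangularity can then be read off from \eqref{eq:intro}, because the variables of $t$ multiply on the left while $\Psi$ stands on the right.

Apart from the foundations in \cite{BZ05}, the only result we use is the theorem that defines $C^t$ (Theorem \ref{thm:BZ} below). We need no quantum groups, no geometry and no change of coefficients. We never compare the bases of two seeds, and in particular we do not use that $C^t$ is independent of $t$.

The tools have the following origins. The description of mutation as conjugation by a quantum dilogarithm is due to Fock and Goncharov \cite{FG09}. For a quiver, $\Psi$ is, up to conventions, the refined Donaldson--Thomas series, cf.\ \cite{Kel11}. Thus Lemmas \ref{lem:dilog} and \ref{lem:injective} are known in substance; we include their proofs. The idea of studying a basis through the map $Z\mapsto Z\Psi$ comes from work on Schur indices, where $\Psi$ is called the spectrum generator. See Ambrosino and Gaiotto \cite{AG25}, and \cite{Gai26} for canonical bases in that setting. The lattice behind \eqref{eq:intro} is a closed form, for acyclic seeds, of the lattice of Fei and Liu, cf.\ Remark \ref{rem:FL}. What we add is the congruence for standard monomials (Proposition \ref{prop:standard}) and the resulting proof of Theorem \ref{thm:main}.

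\section{Preliminaries}

\subsection{Quantum cluster algebras}

Put $z=q^{1/2}$, $\Bm=z^{-1}\Z[z^{-1}]$ and $\N=\{0,1,2,\dots\}$. We write $[x]_+=\max(x,0)$ and apply this to vectors componentwise. The unit vectors of $\Z^m$ are $e_1,\dots,e_m$.

A quantum seed $t$ has an $m\times n$ integer matrix $\tB=(b_{ij})$, $n\le m$, with columns $b_1,\dots,b_n$, and a skew-symmetric integral form $\Lambda$ on $\Z^m$. They satisfy
\begin{equation}\label{eq:compatible}
\Lambda(b_k,h)=d_kh_k\qquad(1\le k\le n,\ h\in\Z^m)
\end{equation}
for some positive integers $d_k$. Hence the $b_k$ are linearly independent, and $d_jb_{jk}=-d_kb_{kj}$ for $j,k\le n$. The exchange matrix $B$ is the upper $n\times n$ block of $\tB$. The indices $i>n$ are called frozen.

The quantum torus $\cT$ has the $\Z[z^{\pm1}]$-basis $\{X^h\}_{h\in\Z^m}$ and the product
\[
X^gX^h=z^{\Lambda(g,h)}X^{g+h}.
\]
This twisted product is the only one we use. The variables of $t$ are $X_i=X^{e_i}$, and we have
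\begin{equation}\label{eq:monomial}
\begin{aligned}
X_iX_j&=z^{2\Lambda(e_i,e_j)}X_jX_i,\\
X^h&=z^{-\sum_{i<j}h_ih_j\Lambda(e_i,e_j)}X_1^{h_1}\cdots X_m^{h_m}.
\end{aligned}
\end{equation}
The bar involution is the anti-automorphism of $\cT$ given by $\overline{z^rX^h}=z^{-r}X^h$. Notice that $0$ is the only bar-invariant element of $\Bm$.

For $1\le k\le n$, put
\[
s_k=-e_k+[-b_k]_+,\qquad s_k'=s_k+b_k=-e_k+[b_k]_+.
\]
The mutation $\mu_k$ produces a new quantum seed inside the skew field of fractions of $\cT$. It replaces $X_k$ by
\begin{equation}\label{eq:exchange}
S_k=X^{s_k}+X^{s_k'},
\end{equation}
negates the $k$-th row and the $k$-th column of $\tB$, and replaces every other entry $b_{ij}$ by
\begin{equation}\label{eq:mutation}
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+.
\end{equation}
The data of a seed $t'$ reached by mutations are written $X_i(t')$, $X(t')^h$, $\tB(t')$, $\Lambda(t')$. The quantum cluster algebra $\cA$ is generated over $\Z[z^{\pm1}]$ by all the quantum cluster variables $X_i(t')$ and the inverses of the frozen ones. By \cite[Section 5 and Proposition 6.2]{BZ05}, every quantum cluster variable is a bar-invariant element of $\cT$.

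From now on $t$ is acyclic. This means that, after numbering the vertices suitably,
\begin{equation}\label{eq:acyclic}
b_{jk}\le0\le b_{kj}\qquad(1\le j<k\le n).
\end{equation}
We fix any such numbering.

\subsection{Qin's triangular basis}

Write $h\prec g$ if $h=g+\tB w$ for some $0\ne w\in\N^n$. This is a partial order on $\Z^m$. An element $Z\in\cT$ is \emph{pointed at $g$} if
\[
Z\in X^g+\sum_{h\prec g}\Z[z^{\pm1}]X^h,
\]
and we then write $\deg Z=g$. If $z^rZ$ is pointed, we denote it by $[Z]$. For $Z,Z'$ pointed at $g,g'$, the element $[ZZ']=z^{-\Lambda(g,g')}ZZ'$ is pointed at $g+g'$.

\begin{Lem}\label{lem:maximal}
Let $Z=\sum_{h\in H}\alpha_hP_h$, where $H\subset\Z^m$ is finite, $0\neq\alpha_h\in\Z[z^{\pm1}]$, and $P_h$ is pointed at $h$. If $h$ is maximal in $H$, then $\alpha_h$ is the coefficient of $X^h$ in $Z$. If $Z$ is pointed at $g$, then $g$ is the greatest element of $H$ and $\alpha_g=1$.
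\end{Lem}

\begin{proof}
The monomial $X^h$ can occur in $P_{h'}$ only if $h\preceq h'$. This gives the first claim. If $Z$ is pointed at $g$, it follows that the maximal elements of $H$, and hence all its elements, are $\preceq g$. Then $X^g$ can only come from $P_g$.
\end{proof}

Put $t_0=t$, $t_k=\mu_kt_{k-1}$ and $I_k=X_k(t_k)$ for $1\le k\le n$. These are the injective cluster variables of \cite{Qin17,Qin16}: the first $n$ components of $\deg I_k$ are those of $-e_k$, as Lemma \ref{lem:injective} will confirm. For $v\in\N^n$, put $I^v=[I_1^{v_1}\cdots I_n^{v_n}]$. The $I_k$ all belong to $t_n$, so they commute up to powers of $z$. Thus $\overline{I^v}$ is a pointed element of the form $z^rI^v$, which means that $I^v$ is bar-invariant.

\begin{Def}[{\cite[Definition 6.1.1]{Qin17}}]
A \emph{triangular basis} for $t$ is a $\Z[z^{\pm1}]$-basis $\can^t=\{L_g\}_{g\in\Z^m}$ of $\cA$ with the following properties.
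\begin{enumerate}
\item[(L1)] It contains $X^u$ and $I^v$ for all $u\in\N^m$ and $v\in\N^n$.
\item[(L2)] Each $L_g$ is bar-invariant.
\item[(L3)] Each $L_g$ is pointed at $g$.
\item[(L4)] $[X_iL_g]\in L_{g+e_i}+\sum_{h\prec g+e_i}\Bm L_h$ for all $g$ and all $1\le i\le m$.
\end{enumerate}
\end{Def}

\subsection{The Berenstein--Zelevinsky triangular basis}

For $a\in\Z^m$, put $c_k=[-a_k]_+$ for $1\le k\le n$, and $p=a+\sum_kc_ke_k$. Thus $p_k\ge0$ and $c_kp_k=0$ for $k\le n$. The standard monomial of \cite[(1.17), (1.22), Remark 1.3]{BZ14} is $E_a=[X^pS_1^{c_1}\cdots S_n^{c_n}]$. Its bar conjugate
\begin{equation}\label{eq:standard}
\overline{E}_a=[S_n^{c_n}\cdots S_1^{c_1}X^p]
\end{equation}
is pointed at
\[
g=p+\sum_{k=1}^nc_ks_k=a+\sum_{k=1}^n[-a_k]_+[-b_k]_+.
\]
By \eqref{eq:acyclic}, for $j\le n$ the difference $g_j-a_j$ depends only on $a_{j+1},\dots,a_n$. Given $g$, we can therefore solve uniquely for $a_n,\dots,a_1$ and then for the frozen components. So $a\mapsto g$ is a bijection of $\Z^m$. We label by degrees and write $M_g=\overline{E}_a$.

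After applying the bar involution, the theorem that defines $C^t$ reads as follows.

\begin{Thm}[{\cite[Theorems 1.1 and 1.4]{BZ14}}]\label{thm:BZ}
For each $g\in\Z^m$ there is a unique bar-invariant element
\begin{equation}\label{eq:C}
C_g\in M_g+\sum_{h\ne g}\Bm M_h,
\end{equation}
the sum being finite. The set $C^t=\{C_g\}$ is a $\Z[z^{\pm1}]$-basis of $\cA$.
\end{Thm}

\section{Comparing the triangular bases}

\subsection{Basic calculations}

Let $\hT$ consist of the formal sums $\sum_h\alpha_hX^h$, $\alpha_h\in\Z((z^{-1}))$, whose support lies in a finite union of sets $g+\tB\N^n$. Since the $b_k$ are linearly independent, each coefficient of a product is a finite sum. So $\hT$ is an algebra containing $\cT$. Put $\hm=z^{-1}\Z[[z^{-1}]]$. We call $Z\in\hT$ \emph{regular} if all its coefficients lie in $\Z[[z^{-1}]]$, and we write $Z\equiv Z'$ if all coefficients of $Z-Z'$ lie in $\hm$.

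Define the quantum dilogarithms
\[
\Psi_k=\sum_{r\ge0}\psi_{k,r}X^{rb_k},\qquad
\psi_{k,r}=\prod_{j=1}^{r}\frac{-z^{-d_k}}{1-z^{-2jd_k}},
\]
and put $\Psi=\Psi_1\Psi_2\cdots\Psi_n$. We have $\psi_{k,0}=1$, so these series are invertible in $\hT$. For $r>0$ we have $\psi_{k,r}\in\hm$.

\begin{Lem}\label{lem:dilog}
Let $1\le k\le n$ and $h\in\Z^m$.
\begin{enumerate}
\item[(i)] If $h_k=0$, then $X^h$ commutes with $\Psi_k$.
\item[(ii)] If $h_k\ge0$, then $X^h\Psi_k\equiv X^h$. If $h_k\le0$, then $\Psi_kX^h\equiv X^h$.
\item[(iii)] If $h_k=-1$, then $(X^h+X^{h+b_k})\Psi_k=\Psi_kX^h$. In particular, $S_k\Psi_k=\Psi_kX^{s_k}$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:compatible}, the coefficient of $X^{h+rb_k}$ is $z^{-rd_kh_k}\psi_{k,r}$ in $X^h\Psi_k$, and it is $z^{rd_kh_k}\psi_{k,r}$ in $\Psi_kX^h$. This gives (i) and (ii). Since $b_{kk}=0$, claim (iii) amounts to
\[
z^{rd_k}\psi_{k,r}+z^{(r-1)d_k}\psi_{k,r-1}=z^{-rd_k}\psi_{k,r}\qquad(r\ge1),
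\]
which holds by the definition of $\psi_{k,r}$.
\end{proof}

\begin{Lem}[Rank one]\label{lem:rank_one}
Fix $1\le k\le n$. For $c\in\N$ and $h\in\Z^m$ with $h_k\ge0$, the series
\[
T_c(h)=z^{-c\Lambda(s_k',h)}\,S_k^c\,X^h\,\Psi_k
\]
is regular. If $ch_k=0$, then $T_c(h)\equiv X^{h+cs_k}$.
\end{Lem}

\begin{proof}
If $c=0$, then $T_c(h)=X^h\Psi_k$. If $h_k=0$, then $\Lambda(s_k',h)=\Lambda(s_k,h)$, and Lemma \ref{lem:dilog}(i),(iii) give $T_c(h)=\Psi_kX^{h+cs_k}$. In both cases Lemma \ref{lem:dilog}(ii) proves the congruence, and hence regularity.

Now let $c>0$ and $h_k>0$. By \eqref{eq:compatible} we have $\Lambda(s_k',s_k)=-d_k$ and
\[
S_kX^h=z^{\Lambda(s_k',h)}\bigl(X^{h+s_k'}+z^{-d_kh_k}X^{h+s_k}\bigr).
\]
Therefore
\[
T_c(h)=T_{c-1}(h+s_k')+z^{-d_k(h_k+c-1)}\,T_{c-1}(h+s_k).
\]
Both arguments on the right have $k$-th component $h_k-1\ge0$. So $T_c(h)$ is regular by induction on $c$.
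\end{proof}

The factors $S_k$ in \eqref{eq:standard} and the factors $\Psi_k$ of $\Psi$ come in opposite orders. We can thus evaluate $M_g\Psi$ from the middle outwards, one vertex at a time.

\begin{Prop}\label{prop:standard}
For all $g\in\Z^m$ we have $M_g\Psi\equiv X^g$ and $C_g\Psi\equiv X^g$. In particular, $\Psi\equiv1$.
\end{Prop}

\begin{proof}
Write $M_g$ as in \eqref{eq:standard}. For $0\le k\le n$, put
\[
g^{(k)}=p+\sum_{j\le k}c_js_j,\qquad
Z_k=[S_k^{c_k}\cdots S_1^{c_1}X^p]\,\Psi_1\cdots\Psi_k.
\]
We show by induction that $Z_k\equiv X^{g^{(k)}}$. This is trivial for $k=0$.

Let $k\ge1$, put $g'=g^{(k-1)}$, and write $Z_{k-1}=\sum_h\alpha_hX^h$. Here $h$ runs over $g'+\sum_{j<k}\N b_j$. We have $\alpha_{g'}=1$, and the other $\alpha_h$ lie in $\hm$ by induction. For $j<k$, acyclicity \eqref{eq:acyclic} gives
\[
(s_j)_k=0,\qquad (b_j)_k\ge0,\qquad \Lambda(b_j,s_k')=d_j[b_{jk}]_+=0.
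\]
Since $c_kp_k=0$, every $h$ in the sum therefore satisfies
\[
h_k\ge g'_k=p_k\ge0,\qquad
c_k\Lambda(s_k',h)=c_k\Lambda(s_k',g')=c_k\Lambda(s_k,g').
\]
Lemma \ref{lem:rank_one} now yields
\[
Z_k=z^{-c_k\Lambda(s_k,g')}S_k^{c_k}Z_{k-1}\Psi_k
=\sum_h\alpha_hT_{c_k}(h)\equiv T_{c_k}(g')\equiv X^{g^{(k)}}.
\]
The sum causes no convergence problem: $T_{c_k}(h)$ is supported on $h+c_ks_k+\N b_k$, and these sets are disjoint.

For $k=n$ we obtain $M_g\Psi\equiv X^g$. The claim for $C_g$ follows from \eqref{eq:C}, and the last claim from $M_0=1$.
\end{proof}

Conversely, the congruence characterizes $C_g$.

\begin{Lem}\label{lem:criterion}
Let $Z\in\cA$ satisfy $Z\Psi\equiv X^g$. Then $Z\in C_g+\sum_h\Bm C_h$. If $Z$ is also bar-invariant, then $Z=C_g$.
\end{Lem}

\begin{proof}
We may assume $Z\ne C_g$. Write $Z-C_g=\sum_h\alpha_hC_h$, a finite sum. Let $z^N$ be the highest power of $z$ occurring in any $\alpha_h$, and let $\nu_h\in\Z$ be its coefficient in $\alpha_h$. By Proposition \ref{prop:standard},
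\[
z^{-N}(Z-C_g)\Psi\equiv\sum_h\nu_hX^h\not\equiv0,
\]
whereas $(Z-C_g)\Psi\equiv0$. Hence $N<0$, that is, all $\alpha_h$ lie in $\Bm$. If $Z$ were bar-invariant, the $\alpha_h$ would be bar-invariant too, and so they would all vanish.
\end{proof}

It remains to see how $\Psi$ acts on the injective cluster variables.

\begin{Lem}\label{lem:injective}
For $1\le k\le n$ we have $I_k=\Psi X^{\iota_k}\Psi^{-1}$, where $\iota_k=-e_k+f_k$ and $f_k$ is supported on the frozen indices. In particular, $I_k$ is pointed at $\iota_k$.
\end{Lem}

\begin{proof}
Let $\beta_k$ be the $k$-th column of $\tB(t_{k-1})$. Put $f_k=[-\beta_k]_+$ and $\iota_k=-e_k+f_k$. Let $\sigma_k$ be the linear map of $\Z^m$ which sends $e_k$ to $\iota_k$ and fixes the other $e_i$.

We first follow the matrices. Suppose that $B(t_{k-1})$ arises from $B$ by negating the first $k-1$ rows and then the first $k-1$ columns, as is true for $k=1$. By \eqref{eq:acyclic}, its $k$-th row is nonpositive and its $k$-th column is nonnegative. So $f_k$ is supported on the frozen indices, and \eqref{eq:mutation} says that $\mu_k$ applies $\sigma_k$ to every column of $\tB(t_{k-1})$ except the $k$-th. In particular, our supposition passes to $t_k$, and so it holds for all $k$.

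Fix $k$ and put $G=\sigma_{k-1}\cdots\sigma_1$, so that $\beta_k=Gb_k$. The map $G$ sends $e_j$ to $-e_j+f_j$ for $j<k$ and fixes $e_j$ for $j\ge k$. Hence $G^2=1$, and
\[
G\iota_k=\iota_k,\qquad G\beta_k=b_k.
\]

We now prove the formula by induction on $k$. Let $\Phi$ be the automorphism $Z\mapsto PZP^{-1}$ of $\hT$, where $P=\Psi_1\cdots\Psi_{k-1}$. The induction hypothesis and Lemma \ref{lem:dilog}(i) give $I_j=\Phi(X^{\iota_j})$ for $j<k$ and $X_j=\Phi(X_j)$ for $j\ge k$. In other words, $X_j(t_{k-1})=\Phi(X^{Ge_j})$ for all $j$. By \eqref{eq:monomial} for the seed $t_{k-1}$, we get first $\Lambda(t_{k-1})(e_i,e_j)=\Lambda(Ge_i,Ge_j)$ and then
\[
X(t_{k-1})^h=\Phi(X^{Gh})\qquad\text{whenever } h_1,\dots,h_{k-1}\ge0.
\]
The exchange relation \eqref{eq:exchange} in $t_{k-1}$ and Lemma \ref{lem:dilog}(iii),(i) now give
\begin{align*}
I_k&=X(t_{k-1})^{\iota_k}+X(t_{k-1})^{\iota_k+\beta_k}
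=\Phi(X^{\iota_k}+X^{\iota_k+b_k})\\
&=\Phi(\Psi_kX^{\iota_k}\Psi_k^{-1})=\Psi X^{\iota_k}\Psi^{-1}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the main result}

We record two formulas. First, let $v\in\N^n$ and $g=\deg I^v=\sum_kv_k\iota_k$. By Lemma \ref{lem:injective}, $I^v\Psi$ and $\Psi X^g$ agree up to a power of $z$. They are equal, since $X^g$ has coefficient $1$ in both. Now $\Psi\equiv1$, and $\Lambda(\tB w,g)=-\sum_kd_kv_kw_k\le0$ for all $w\in\N^n$. Hence
\begin{equation}\label{eq:injective}
I^v\,\Psi\equiv X^{\deg I^v}.
\end{equation}
Second, let $Z$ be pointed at any $g$, and write $Z\Psi=\sum_{w\in\N^n}\alpha_wX^{g+\tB w}$. By \eqref{eq:compatible},
\begin{equation}\label{eq:shift}
[X_iZ]\,\Psi=\sum_{w\in\N^n}z^{-d_iw_i}\alpha_wX^{g+e_i+\tB w},
\end{equation}
where $d_iw_i$ is to be read as $0$ if $i$ is frozen.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) \emph{The basis $C^t$ is a triangular basis for $t$.}

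Property (L2) holds by definition. For (L1), the element $X^u=M_u$ is bar-invariant, so it equals $C_u$. The bar-invariant element $I^v$ lies in $C^t$ by \eqref{eq:injective} and Lemma \ref{lem:criterion}.

For (L3), suppose that some $h\ne g$ is maximal among the indices occurring in \eqref{eq:C}. Its coefficient is a nonzero element of $\Bm$. By Lemma \ref{lem:maximal} it is also the coefficient of $X^h$ in $C_g$, and so it is bar-invariant. This is impossible. Hence $g$ is the only maximal index, and $C_g$ is pointed at $g$.

For (L4), Proposition \ref{prop:standard} and \eqref{eq:shift} give $[X_iC_g]\Psi\equiv X^{g+e_i}$. By Lemma \ref{lem:criterion}, $[X_iC_g]\in C_{g+e_i}+\sum_h\Bm C_h$. By Lemma \ref{lem:maximal}, only indices $h\prec g+e_i$ occur in the last sum.

(ii) \emph{Every triangular basis $\{L_g\}$ for $t$ equals $C^t$.}

Write $L_g\Psi=\sum_{w\in\N^n}\alpha_{g,w}X^{g+\tB w}$, so that $\alpha_{g,0}=1$. By Lemma \ref{lem:criterion}, it is enough to show that $\alpha_{g,w}\in\hm$ for all $g$ and all $w\ne0$. We use induction on $w_1+\dots+w_n$.

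Fix $w\neq0$. Multiply (L4) by $\Psi$ on the right and take the coefficient of $X^{g+e_i+\tB w}$. By \eqref{eq:shift} we obtain
\[
z^{-d_iw_i}\alpha_{g,w}=\alpha_{g+e_i,w}
+\sum_{u}\gamma_u\,\alpha_{g+e_i+\tB u,\,w-u},\qquad\gamma_u\in\Bm,
\]
where $u$ runs over the nonzero vectors of $\N^n$ with $w-u\in\N^n$. The last sum lies in $\hm$ by induction. Therefore the set
\[
U=\{g\in\Z^m\mid\alpha_{g,w}\in\hm\}
\]
is stable under adding any $e_i$, and also under subtracting $e_i$ if $i$ is frozen. By (L1) and \eqref{eq:injective}, for every $v\in\N^n$ the set $U$ contains $\deg I^v$, whose first $n$ components form the vector $-v$. Hence $U=\Z^m$.
\end{proof}

\begin{Rem}
The basis $\can^t$ is known to contain all quantum cluster monomials, by \cite{KQ14,Qin14} for acyclic quivers and by \cite{Qin20} for all acyclic seeds. As in \cite{Qin16}, Theorem \ref{thm:main} transfers this property to $C$. We have neither used nor reproved it.
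\end{Rem}

\begin{Rem}\label{rem:FL}
Fei and Liu \cite[Section 1]{FL26} define their lattice by expanding in the coefficientwise $z^{-1}$-adic limits of $[X^{g-\iota}I^v]$, where $\iota=\deg I^v$ and all $v_k$ tend to infinity. By Lemma \ref{lem:injective}, this product equals $X^g(X^{-\iota}\Psi X^{\iota})\Psi^{-1}$, and the middle factor tends to $1$. So for acyclic $t$ their limits are the series $X^g\Psi^{-1}$, and their coordinates of $Z$ are the coefficients of $Z\Psi$.
\end{Rem}

\subsection{An example}

\begin{Eg}[Kronecker quiver]
Take $\tB=\begin{pmatrix}0&-2\\2&0\end{pmatrix}$ and $\Lambda(e_2,e_1)=1$, so that $d_1=d_2=2$. With $\psi_r=\prod_{l=1}^r\frac{-q^{-1}}{1-q^{-2l}}$ we have
\[
\Psi=\sum_{i,j\ge0}\psi_i\psi_j\,q^{-2ij}X^{ib_1+jb_2}.
\]
Put $g=e_1-e_2$. The bar-invariant element
\[
X_\delta=[S_2S_1]-q^{-2}X^{e_1+e_2}=X^g+X^{g+b_2}+X^{g+b_1+b_2}
\]
is $C_g$, cf.\ \cite[Section 6]{BZ14} and \cite{Qin16}. Using $\psi_{r-1}=-q(1-q^{-2r})\psi_r$, we find
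\[
X_\delta\Psi=\sum_{i,j\ge0}\psi_i\psi_j\,q^{-2ij}\bigl(q^{i-j}+q^{j-i}-q^{i+j}\bigr)X^{g+ib_1+jb_2}.
\]
Here $\psi_i\psi_j\in q^{-i-j}\Z[[q^{-1}]]$. If $ij>0$, the factor $q^{-2ij}$ puts the coefficient in $\hm$. If $ij=0$, the bracket equals $q^{-i-j}$. Thus $X_\delta\Psi\equiv X^g$, in agreement with Proposition \ref{prop:standard}.
\end{Eg}

\begin{thebibliography}{GLS13}

\bibitem[AG25]{AG25}
Federico Ambrosino and Davide Gaiotto.
\newblock Renormalization group flow in Schur quantization.
\newblock 2025, arXiv:2503.16685.

\bibitem[BZ05]{BZ05}
Arkady Berenstein and Andrei Zelevinsky.
\newblock Quantum cluster algebras.
\newblock {\em Adv. Math.}, 195(2):405--455, 2005.

\bibitem[BZ14]{BZ14}
Arkady Berenstein and Andrei Zelevinsky.
\newblock Triangular bases in quantum cluster algebras.
\newblock {\em Int. Math. Res. Not.}, 2014(6):1651--1688, 2014, arXiv:1206.3586.

\bibitem[FG09]{FG09}
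Vladimir Fock and Alexander Goncharov.
\newblock Cluster ensembles, quantization and the dilogarithm.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42(6):865--930, 2009.

\bibitem[FL26]{FL26}
Jiarui Fei and Tian Liu.
\newblock Common crystal lattices and upper global bases for quantum cluster algebras.
\newblock 2026, arXiv:2611.38705.

\bibitem[FZ02]{FZ02}
Sergey Fomin and Andrei Zelevinsky.
\newblock Cluster algebras I: Foundations.
\newblock {\em J. Amer. Math. Soc.}, 15(2):497--529, 2002.

\bibitem[Gai26]{Gai26}
Davide Gaiotto.
\newblock $K_{\mathfrak q}$-algebras.
\newblock 2026, arXiv:2609.38702.

\bibitem[GLS13]{GLS13}
Christof Gei\ss, Bernard Leclerc, and Jan Schr\"oer.
\newblock Cluster structures on quantum coordinate rings.
\newblock {\em Selecta Math.}, 19(2):337--397, 2013.

\bibitem[Kel11]{Kel11}
Bernhard Keller.
\newblock On cluster theory and quantum dilogarithm identities.
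\newblock In {\em Representations of algebras and related topics}, pages 85--116. Eur. Math. Soc., 2011.

\bibitem[KQ14]{KQ14}
Yoshiyuki Kimura and Fan Qin.
\newblock Graded quiver varieties, quantum cluster algebras and dual canonical basis.
\newblock {\em Adv. Math.}, 262:261--312, 2014.

\bibitem[Qin14]{Qin14}
Fan Qin.
\newblock $t$-analog of $q$-characters, bases of quantum cluster algebras, and a correction technique.
\newblock {\em Int. Math. Res. Not.}, 2014(22):6175--6232, 2014.

\bibitem[Qin16]{Qin16}
Fan Qin.
\newblock Compare triangular bases of acyclic quantum cluster algebras.
\newblock 2016, arXiv:1606.05604. Published in {\em Trans. Amer. Math. Soc.}, 372, 2019.

\bibitem[Qin17]{Qin17}
Fan Qin.
\newblock Triangular bases in quantum cluster algebras and monoidal categorification conjectures.
\newblock {\em Duke Math. J.}, 166(12):2337--2442, 2017.

\bibitem[Qin20]{Qin20}
Fan Qin.
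\newblock Dual canonical bases and quantum cluster algebras.
\newblock 2020, arXiv:2003.13674.

\end{thebibliography}

\end{document}
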